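\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[plainpages=false]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\GL}{\mathrm{GL}(n)}
\newcommand{\Dini}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The chord log-Minkowski problem for $0<q<1$ and $q>n+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The even chord log-Minkowski problem of Lutwak-Xi-Yang-Zhang has been solved for $1\le q\le n+1$, where the answer is a subspace concentration condition. We treat all the remaining positive indices. For $0<q<1$ and $q>n+1$ we prove the sharp subspace concentration inequality for cone-chord measures of origin-symmetric convex bodies, and we show that it characterizes these measures up to a linear transformation. The existence part holds without symmetry. The linear transformation cannot be omitted: we find the exact concentration threshold below which it is never needed, and we show that no condition on the masses of subspaces decides solvability. The main tool is a monotonicity formula for the chord integrals of a convex body cut by shrinking cylinders.
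\end{abstract}

\maketitle

\section{Introduction}

Most measures in convex geometric analysis are differentials of geometric invariants. Each of them has its Minkowski problem, which asks for a description of the measures on the unit sphere that are generated by convex bodies. For the surface area measure, the classical answer involves only the barycenter and the support of the given measure (see \cite{S14}). Logarithmic problems depend instead on the mass that a measure puts on linear subspaces. B\"or\"oczky-Lutwak-Yang-Zhang \cite{BLYZ13} characterized the cone-volume measures of origin-symmetric convex bodies in $\R^n$ by a subspace concentration condition. A condition of the same kind characterizes the dual curvature measures \cite{HLYZ16} of such bodies when the index lies in $(0,n)$; see \cite{BHP18,BLYZZ19}. For indices at least $n+1$, a sharp necessary condition was found by Henk-Pollehn \cite{HP18}.

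Integral geometry supplies a further family of invariants. The chord integral of a convex body $\Omega\subset\R^n$, $n\ge2$, is
\[
I_q(\Omega)=\int|\Omega\cap\ell|^q\dd\ell,\qquad q>0,
\]
where the integral is taken over all lines. It is a multiple of a Riesz energy for $q>1$, and of the fractional perimeter of order $1-q$ for $0<q<1$. Lutwak-Xi-Yang-Zhang \cite{LXYZ} showed that $I_q$ has a differential, the chord measure $F_q(\Omega,\cdot)$. For $\Omega$ containing the origin they defined the cone-chord measure by
\[
\dd G_q(\Omega,\cdot)=\frac1{n+q-1}\,h_\Omega\dd F_q(\Omega,\cdot),
\]
where $h_\Omega$ is the support function, and they posed the following problem.

\emph{The Chord Log-Minkowski Problem:} Which finite Borel measures $\mu$ on $\sn$ have the form
\begin{equation}\label{CLMP}
\mu=G_q(\Omega,\cdot)
\end{equation}
for a convex body $\Omega$ containing the origin?

For $q=1$ and $q=n+1$ this is the log-Minkowski problem; see \cite{BLYZ13,CLZ19}. For $1<q<n+1$, it was shown in \cite{LXYZ} that an even measure is the cone-chord measure of an origin-symmetric body if every subspace of dimension $k$, $1\le k\le n-1$, carries less than the fraction $(k+\min\{k,q-1\})/(n+q-1)$ of its mass. Guo-Xi-Zhao \cite{GXZ} proved existence under this condition without evenness. Recently Liu-Lu-Sun \cite{LLS} proved that the condition is necessary for an origin-symmetric solution, and that this solution is unique. The even problem is therefore settled for $1\le q\le n+1$.

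Much less is known for the other indices. For $0<q<1$, sufficient conditions were given by Qin \cite{Q23,Q24}. Discrete measures in general position were treated in \cite{GXZ} for all $q>0$. For $q>n+1$, Hu-Huang-Lu \cite{HHL} used a nonlocal Gauss curvature flow to solve \eqref{CLMP} for smooth, positive, even densities, and pointed out that the case of general measures is open. To our knowledge, no sharp necessary condition has been found in either range.

Throughout the paper we assume that $0<q<1$ or $q>n+1$. We put $N=n+q-1$, and for $1\le k\le n-1$ we define
\begin{equation}\label{ab}
(\alpha_k,\beta_k)=
\begin{cases}
(k+q-1,\ k), & 0<q<1,\\
(2k,\ 2k+q-n-1), & q>n+1.
\end{cases}
\end{equation}
Thus $0<\alpha_k<\beta_k<N$. We write $|\mu|$ for the total mass of $\mu$, and $\mu(\xi)$ for $\mu(\xi\cap\sn)$. For $T\in\GL$, the \emph{linear image} $T\mu$ is the image of $\mu$ under the map $x\mapsto Tx/|Tx|$. Our main result is the following.

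\begin{theorem}\label{thm1}
Let $\mu$ be a nonzero, finite, even Borel measure on $\sn$. The following statements are equivalent.
\begin{itemize}
\item[$(i)$] For every $1\le k\le n-1$ and every $k$-dimensional subspace $\xi$,
\begin{equation}\label{condB}
\frac{\mu(\xi)}{|\mu|}<\frac{\beta_k}{n+q-1}.
\end{equation}
\item[$(ii)$] There exist $T\in\GL$ and an origin-symmetric convex body $\Omega$ such that $G_q(\Omega,\cdot)=T\mu$.
\end{itemize}
\end{theorem}

In particular, \eqref{condB} is necessary for \eqref{CLMP} to have an origin-symmetric solution. It is also the strongest necessary condition that is invariant under linear maps, so no $\beta_k$ can be lowered. The existence part does not need symmetry.

\begin{theorem}\label{thm2}
Let $\mu$ be a nonzero finite Borel measure on $\sn$.
\begin{itemize}
\item[$(i)$] If $\mu$ satisfies \eqref{condB}, then there exist $T\in\GL$ and a convex body $\Omega$ containing the origin such that $G_q(\Omega,\cdot)=T\mu$.
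\item[$(ii)$] One can take $T$ to be the identity if, for every $1\le k\le n-1$ and every $k$-dimensional subspace $\xi$,
\begin{equation}\label{condA}
\frac{\mu(\xi)}{|\mu|}<\frac{\alpha_k}{n+q-1}.
\end{equation}
\end{itemize}
In both cases, $\Omega$ can be chosen origin-symmetric when $\mu$ is even.
\end{theorem}

Part $(ii)$ is what the usual direct method gives, and for $0<q<1$ results of this type are due to Qin \cite{Q23,Q24}. We include it because \eqref{condA} turns out to be the exact threshold.

\begin{theorem}\label{thm3}
Let $\xi$ be a subspace of dimension $1\le k\le n-1$, let $\sigma$ be the uniform probability measure on $\xi\cap\sn$, and let $\alpha_k<\theta<\beta_k$. There is an even, absolutely continuous probability measure $\nu$ on $\sn$ such that $\mu=\theta\sigma+(N-\theta)\nu$ is not the cone-chord measure of any origin-symmetric convex body.
\end{theorem}

This measure satisfies \eqref{condB}, and it satisfies \eqref{condA} in every dimension other than $k$ when $\theta$ is close to $\alpha_k$. Hence no $\alpha_k$ can be raised. Combining Theorems \ref{thm1} and \ref{thm3} gives the following.

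\begin{coro}\label{coro}
There are two even measures that give the same mass to every linear subspace, such that \eqref{CLMP} has an origin-symmetric solution for one of them but not for the other.
\end{coro}

So the even problem has a different nature outside $[1,n+1]$. Below the first threshold it is always solvable. At or above the second it never is. Between the two it is solvable for a suitable Euclidean structure, but not always for the given one. We do not determine which Euclidean structures admit a solution for a given measure in this intermediate range.

The necessity of \eqref{condB} comes from the following monotonicity formula.

\begin{theorem}\label{thm4}
Let $\Omega$ be an origin-symmetric convex body, let $\xi$ be a subspace of dimension $1\le k\le n-1$, and let $D$ be an origin-symmetric convex body in $\xi$. Then
\[
t\longmapsto t^{-\beta_k}I_q\bigl(\Omega\cap(tD+\xi^\perp)\bigr)
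\]
is strictly decreasing on $(0,\infty)$.
\end{theorem}

Letting $q\to0$ shows that $t^{-k}$ times the surface area of $\Omega\cap(tD+\xi^\perp)$ is non-increasing.

As in \cite{BHP18,HP18}, we slice the body and compare opposite slices. Those papers argue one pair of slices at a time, using Anderson's theorem \cite{An55} or the convexity of a weight. In our setting the weight $|y-z|^{q-n-1}$ is not convex for $n+1<q<n+2$, and the chord integral is subadditive for $q<1$. We handle both difficulties with Lemma \ref{lemKey}, which combines submodularity with Pr\'ekopa's theorem after integration over all the slices.

For existence, the usual functional is unbounded above once \eqref{condA} is strictly violated. We show that it is convex along linear deformations of the body and the measure together, and that \eqref{condB} makes it coercive in these directions. We then minimize over linear maps and maximize over bodies. To remove symmetry we also optimize over the position of the origin, an idea of Chou-Wang \cite{CW06}.

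The paper is organized as follows. Section \ref{sec2} recalls the facts that we use. In Section \ref{sec3} we prove Theorem \ref{thm4} and the necessity of \eqref{condB}. Section \ref{sec4} studies chord integrals under linear maps. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec5}, and Theorem \ref{thm3} and Corollary \ref{coro} in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

We refer to \cite{S14} for convex geometry. A convex body is a compact convex set with non-empty interior. We denote by $B_R$ the ball of radius $R$ centred at the origin $o$, and by $\omega_n$ the volume of $B_1$. The orthogonal projection of $\Omega$ onto $\xi$ is $\Omega|\xi$, and $\nu_\Omega$ is the Gauss map, defined at the regular boundary points. For a positive continuous function $h$ on $\sn$, its Wulff shape is
\[
[h]=\{y\in\R^n:\langle y,x\rangle\le h(x)\ \text{for all }x\in\sn\}.
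\]
It satisfies $h_{[h]}\le h$. By John's theorem, for each convex body $\Omega$ there are $z\in\Omega$ and $A\in\GL$ with $B_1\subset A(\Omega-z)\subset B_n$. One can take $z=o$ if $\Omega$ is origin-symmetric. We also use Pr\'ekopa's theorem \cite{Pr73}: marginals of log-concave functions are log-concave.

Let $X_\Omega(z,u)$ be the length of $\Omega\cap(z+\R u)$. Then
\begin{equation}\label{dir}
I_q(\Omega)=\frac1{n\omega_n}\int_{\sn}I_q(\Omega,u)\dd u,\qquad
I_q(\Omega,u):=\int_{\Omega|u^\perp}X_\Omega(y,u)^q\dd y .
\end{equation}
Both $I_q(\Omega)$ and $I_q(\Omega,u)$ are translation invariant, increasing under inclusion, and homogeneous of degree $N$. Hence they are continuous on convex bodies. Moreover (see \cite{LXYZ} and \cite{Lu14,Q23}),
\begin{equation}\label{riesz}
I_q(\Omega)=\frac{q|q-1|}{n\omega_n}\cdot
\begin{cases}
\int_\Omega\int_\Omega|y-z|^{q-n-1}\dd y\dd z, & q>n+1,\\[2pt]
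\int_\Omega\int_{\R^n\setminus\Omega}|y-z|^{q-n-1}\dd y\dd z, & 0<q<1.
\end{cases}
\end{equation}

The chord measure is
\begin{equation}\label{Fq}
F_q(\Omega,\eta)=\int_{\nu_\Omega^{-1}(\eta)}w_\Omega\dd\mathcal H^{n-1},\qquad
w_\Omega(z):=\frac q{n\omega_n}\int_{\sn}X_\Omega(z,u)^{q-1}\dd u .
\end{equation}
At a regular boundary point, $w_\Omega(z)$ is the density $\frac{2q}{\omega_n}\widetilde V_{q-1}(\Omega,z)$ of \cite{LXYZ}. For $q>1$ it equals $\frac{2q(q-1)}{n\omega_n}\int_\Omega|y-z|^{q-n-1}\dd y$ there.

The total mass of $G_q(\Omega,\cdot)$ is $I_q(\Omega)$. It is convenient to normalize and to work with
\[
\gamma_\Omega:=\frac{N\,G_q(\Omega,\cdot)}{I_q(\Omega)}=\frac{h_\Omega\,F_q(\Omega,\cdot)}{I_q(\Omega)} ,
\]
which has mass $N$ and is unchanged by dilations. A measure $\mu$ is the cone-chord measure of a dilate of $\Omega$ exactly when $N\mu/|\mu|=\gamma_\Omega$.

We need two results on these measures. The first is the variational formula \cite[Theorem 5.5]{LXYZ}. If $o\in\operatorname{int}\Omega$, $\phi\in C(\sn)$, and $h_t=h_\Omega(1+t\phi)+o(t)$ uniformly on $\sn$, then
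\begin{equation}\label{var}
\frac{\dd}{\dd t}\Big|_{t=0}\log I_q([h_t])=\int_{\sn}\phi\dd\gamma_\Omega .
\end{equation}
The second is that $F_q(\Omega,\cdot)$ is weakly continuous on convex bodies for $q>0$; see \cite{XYZZ}. Hence $\gamma_\Omega$ is weakly continuous on convex bodies containing the origin.

\section{Chord integrals in shrinking cylinders}\label{sec3}

In this section $\Omega$ is origin-symmetric, $\xi$ is a subspace of dimension $1\le k\le n-1$, and
\[
\Omega_t=\Omega\cap\bigl(t(\Omega|\xi)+\xi^\perp\bigr),\qquad 0<t\le1 .
\]
Note that $t\Omega\subset\Omega_t\subset\Omega_1=\Omega$. For a function $f$ on $(0,1]$ we write
\[
\Dini[f(t)]=\limsup_{t\to1^-}\frac{f(1)-f(t)}{1-t}.
\]
We shall prove that $\gamma_\Omega(\xi)I_q(\Omega)\le\Dini[I_q(\Omega_t)]<\beta_kI_q(\Omega)$.

\subsection{A lemma on submodular functions}

Let $d\ge0$, and write an origin-symmetric convex body $M\subset\R^d\times\R$ as
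\begin{equation}\label{M}
M=\{(y,r):\ y\in U,\ |r-p(y)|\le b(y)\},
\end{equation}
where $U$ is its projection onto $\R^d$. Then $p$ is odd, $b$ is even, and the functions $b$ and $b\pm p$ are concave. When $d=0$, integration over $U$ means evaluation.

Let $\psi(y,l,r)\ge0$ be defined for $y\in\R^d$ and $l\le r$. We call $\psi$ \emph{admissible} if it is locally bounded, log-concave, and continuous in $(l,r)$, if $\psi(-y,-r,-l)=\psi(y,l,r)$, and if for $l\le l'\le r'\le r$,
\begin{gather}
\psi(y,l',r')\le\psi(y,l,r),\label{mono}\\
\psi(y,l,r)+\psi(y,l',r')\le\psi(y,l,r')+\psi(y,l',r).\label{subm}
\end{gather}

\begin{lemma}\label{lemKey}
Let $\psi$ be admissible, and put
\[
\Psi(m)=\int_U\psi\bigl(y,\,p(y)-mb(y),\,p(y)+mb(y)\bigr)\dd y .
\]
Then $\dfrac{\Psi(1)-\Psi(m)}{1-m}$ is a non-increasing function of $m\in[0,1)$.
\end{lemma}

\begin{proof}
For $0\le\tau\le b(y)$ and $s\in\R$, let
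\[
g(y,\tau,s)=\psi\bigl(y,\,p-b+\tau+s,\,p+b-\tau+s\bigr).
\]
Since $p-b$ is convex and $p+b$ is concave, \eqref{mono} shows that $g$ is log-concave. Also $g(-y,\tau,-s)=g(y,\tau,s)$. For $\rho>0$, let $U_\rho=\{y\in U:b(y)\ge\rho\}$ and
\[
\Phi_\rho(\tau)=\int_{U_\rho}g(y,\tau,0)\dd y,\qquad0\le\tau\le\rho .
\]

We first show that $\Phi_\rho$ is concave. The set $U_\rho$ is convex and symmetric. By Pr\'ekopa's theorem, $s\mapsto\int_{U_\rho}g(y,\tau,s)\dd y$ is even and log-concave, so it is largest at $s=0$. If $0\le\tau-s\le\tau+s\le\rho$ and $y\in U_\rho$, then \eqref{subm} gives
\[
g(y,\tau-s,0)+g(y,\tau+s,0)\le g(y,\tau,-s)+g(y,\tau,s).
\]
Integrating over $U_\rho$, we obtain $\Phi_\rho(\tau-s)+\Phi_\rho(\tau+s)\le2\Phi_\rho(\tau)$. Since $\Phi_\rho$ is continuous, it is concave.

For each $y$, the function $\tau\mapsto g(y,\tau,0)$ is continuous, non-increasing and log-concave, and hence absolutely continuous. Let $e(y,\tau)\ge0$ be minus its derivative. For $0<\eps\le1$, Tonelli's theorem gives
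\[
\frac{\Psi(1)-\Psi(1-\eps)}{\eps}
=\int_U\int_0^{b(y)}e(y,\eps\rho)\dd\rho\dd y
=\int_0^\infty\int_{U_\rho}e(y,\eps\rho)\dd y\dd\rho .
\]
For each $\rho$, we have $\int_{U_\rho}e(y,\tau)\dd y=-\Phi_\rho'(\tau)$ for almost every $\tau\in(0,\rho)$, where $\Phi'_\rho$ is the right derivative. Therefore, for almost every $\eps\in(0,1)$,
\[
\frac{\Psi(1)-\Psi(1-\eps)}{\eps}=\int_0^\infty-\Phi_\rho'(\eps\rho)\dd\rho .
\]
The right side is non-decreasing in $\eps$ by concavity, and the left side is continuous on $(0,1]$. This proves the lemma.
\end{proof}

\subsection{The case $0<q<1$}

\begin{lemma}\label{lemSmall}
If $0<q<1$, then $\Dini[I_q(\Omega_t)]<k\,I_q(\Omega)$.
\end{lemma}

\begin{proof}
Fix a unit vector $u\notin\xi^\perp$, and let $Y=\xi\cap u^\perp$. Then $\dim Y=k-1$ and $\R^n=Y\oplus\R u\oplus\xi^\perp$. Let
\[
M=\{(y,r)\in Y\times\R:\ y+ru\in\Omega+\xi^\perp\},
\]
written as in \eqref{M}. Then $\Omega_t$ consists of the points $y+ru+z\in\Omega$ with $(y,r)\in tM$ and $z\in\xi^\perp$. Define
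\[
\psi(y,l,r)=c_u\int_{\xi^\perp}\bigl|\{\tau\in[l,r]:\ y+\tau u+z\in\Omega\}\bigr|^q\dd z,
\]
where $c_u>0$ is the Jacobian of the orthogonal projection $Y\oplus\xi^\perp\to u^\perp$.

This function is admissible. Indeed, the length in the integrand is a concave function of $(y,z,l,r)$ on the convex set where the interval is non-empty. Its $q$-th power is thus log-concave, and so is $\psi$. Inequality \eqref{subm} follows from
\[
(s_1+s_2+s_3)^q+s_2^q\le(s_1+s_2)^q+(s_2+s_3)^q,\qquad s_i\ge0,
\]
which holds because $q<1$. The other properties are clear.

The point $(ty,tp-tb,tp+tb)$ is a convex combination of $(y,p-tb,p+tb)$ and $(-y,-p-tb,-p+tb)$, and $\psi$ takes the same value at these two points. Hence
\[
I_q(\Omega_t,u)=t^{k-1}\int_U\psi(ty,tp-tb,tp+tb)\dd y\ge t^{k-1}\Psi(t),
\]
with equality at $t=1$.

Since $\Omega$ contains a neighborhood of the origin, and $p(y)\to0$ as $y\to0$, there is $c>0$ with $\Psi(m)\ge cm^q$ for small $m$. So we can choose $m_0\in(0,1)$ with $\Psi(m_0)>m_0\Psi(1)$. Lemma \ref{lemKey} then gives
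\[
\Dini[I_q(\Omega_t,u)]\le(k-1)\Psi(1)+\frac{\Psi(1)-\Psi(m_0)}{1-m_0}<k\Psi(1)=k\,I_q(\Omega,u).
\]
Because $t\Omega\subset\Omega_t$, the difference quotients are at most $NI_q(\Omega,u)$. The lemma now follows from \eqref{dir} and the reverse Fatou lemma.
\end{proof}

\subsection{The case $q>n+1$}

We first apply Lemma \ref{lemKey} to the moments of one coordinate.

\begin{lemma}\label{lemMoment}
Let $a>0$, let $M$ be as in \eqref{M}, and put $f(t)=\int_{M\cap(tU\times\R)}|r|^a\dd y\dd r$. Then $\Dini[f(t)]<(d+a)f(1)$.
\end{lemma}

\begin{proof}
For $m\ge0$ and $\rho>0$, let
\[
R_a(m)=\int_U\int_{p-mb}^{p+mb}|r|^a\dd r\dd y,\qquad
S_\rho(m)=\int_U\bigl|\{r:\ |r-p|\le mb,\ |r|>\rho\}\bigr|\dd y .
\]
Then $R_a$ is of class $C^1$, and $R_a(m)=\int_0^\infty a\rho^{a-1}S_\rho(m)\dd\rho$.

The function $\psi(y,l,r)=|[l,r]\cap[-\rho,\rho]|$ is admissible, and for this choice $\Psi(m)=m|M|-S_\rho(m)$. By Lemma \ref{lemKey}, $(S_\rho(1)-S_\rho(m))/(1-m)$ is non-decreasing on $[0,1)$. Comparing $m=0$ with $m=\frac12$ gives
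\[
\Delta_\rho:=S_\rho(1)-2S_\rho(\tfrac12)\ge0 .
\]
A direct computation shows that
\[
\int_0^\infty2\rho\,\Delta_\rho\dd\rho=R_2(1)-2R_2(\tfrac12)=\frac12\int_Ub^3\dd y>0,
\]
so $\Delta_\rho>0$ on a set of positive measure. Comparing $m=\frac12$ with $m\to1$, we get
\begin{equation}\label{Rprime}
R_a'(1)\ge2\bigl(R_a(1)-R_a(\tfrac12)\bigr)=R_a(1)+\int_0^\infty a\rho^{a-1}\Delta_\rho\dd\rho>R_a(1).
\end{equation}

The fibers of $M$ over $y$ and $-y$ are $[p-b,p+b]$ and $[-p-b,-p+b]$. By convexity, the fiber over $ty$ contains $[tp-b,tp+b]$. Therefore
\[
f(t)\ge t^d\int_U\int_{tp-b}^{tp+b}|r|^a\dd r\dd y=t^{d+a+1}R_a(1/t),
\]
with equality at $t=1$. Thus $\Dini[f(t)]\le(d+a+1)R_a(1)-R_a'(1)$, and \eqref{Rprime} completes the proof.
\end{proof}

\begin{lemma}\label{lemLarge}
If $q>n+1$, then $\Dini[I_q(\Omega_t)]<(2k+q-n-1)\,I_q(\Omega)$.
\end{lemma}

\begin{proof}
Let $a=q-n-1$. Since $|z|^a$ is a constant multiple of $\int_{\sn}|\langle z,u\rangle|^a\dd u$, formula \eqref{riesz} shows that $I_q(\Omega_t)$ is a constant multiple of $\int_{\sn}E_u(t)\dd u$, where
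\[
E_u(t)=\int_{\Omega_t}\int_{\Omega_t}|\langle z-z',u\rangle|^a\dd z\dd z' .
\]

Fix $u\notin\xi$. The linear map
\[
(z,z')\longmapsto\bigl(z|\xi,\ z'|\xi,\ \langle z-z',u\rangle\bigr)\in(\xi\times\xi)\times\R
\]
is onto. It carries Lebesgue measure on $\Omega\times\Omega$ to a measure with an even, log-concave, upper semicontinuous density $\pi$. For $0<\lambda<\pi(o)$, the set $M_\lambda=\{\pi\ge\lambda\}$ is an origin-symmetric convex body. Its projection onto $\xi\times\xi$ is contained in $V=(\Omega|\xi)\times(\Omega|\xi)$.

Let $f_\lambda$ be the function of Lemma \ref{lemMoment} for $M_\lambda$, with $d=2k$. Then
\[
E_u(t)=\int_0^{\pi(o)}\int_{M_\lambda\cap(tV\times\R)}|r|^a\dd y\dd r\dd\lambda\ge\int_0^{\pi(o)}f_\lambda(t)\dd\lambda,
\]
with equality at $t=1$. We have $f_\lambda(t)\ge t^{2k+a+1}f_\lambda(1)$, because $M_\lambda$ contains $tM_\lambda$. Similarly $E_u(t)\ge t^NE_u(1)$. So the reverse Fatou lemma applies twice. Together with Lemma \ref{lemMoment}, it gives first $\Dini[E_u(t)]<(2k+a)E_u(1)$ and then the assertion.
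\end{proof}

\subsection{Subspace concentration}

\begin{lemma}\label{lemLower}
We have $\gamma_\Omega(\xi)\,I_q(\Omega)\le\Dini[I_q(\Omega_t)]$.
\end{lemma}

\begin{proof}
Let $\Sigma=\nu_\Omega^{-1}(\xi\cap\sn)$. If $z\in\Sigma$ and $t<r\le1$, then $rz\in\Omega\setminus\Omega_t$. Hence, for every Borel function $g\ge0$ on $\Omega$,
\[
\int_{\Omega\setminus\Omega_t}g\dd z\ge\int_t^1r^{n-1}\int_\Sigma g(rz)\langle z,\nu_\Omega(z)\rangle\dd\mathcal H^{n-1}(z)\dd r .
\]
If $g$ is lower semicontinuous, Fatou's lemma yields
\begin{equation}\label{shell}
\liminf_{t\to1^-}\frac1{1-t}\int_{\Omega\setminus\Omega_t}g\dd z\ge\int_\Sigma g(z)\langle z,\nu_\Omega(z)\rangle\dd\mathcal H^{n-1}(z).
\end{equation}

For $0<q<1$, concavity gives $X_\Omega^q-X_{\Omega_t}^q\ge qX_\Omega^{q-1}(X_\Omega-X_{\Omega_t})$ wherever $X_\Omega>0$. By \eqref{dir} and \eqref{Fq},
\[
I_q(\Omega)-I_q(\Omega_t)\ge\int_{\Omega\setminus\Omega_t}w_\Omega\dd z .
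\]
The function $w_\Omega$ is lower semicontinuous on $\Omega$, since $X_\Omega(\cdot,u)$ is upper semicontinuous. We take $g=w_\Omega$.

For $q>n+1$, let $g(z)=\frac{2q(q-1)}{n\omega_n}\int_\Omega|y-z|^{q-n-1}\dd y$, which is continuous and equals $w_\Omega$ on $\Sigma$. Since $|\Omega\setminus\Omega_t|=O(1-t)$, formula \eqref{riesz} gives
\[
I_q(\Omega)-I_q(\Omega_t)=\int_{\Omega\setminus\Omega_t}g\dd z+O\bigl((1-t)^2\bigr).
\]

In both cases the right side of \eqref{shell} equals $\int_{\xi\cap\sn}h_\Omega\dd F_q(\Omega,\cdot)$, which is $\gamma_\Omega(\xi)I_q(\Omega)$.
\end{proof}

Lemmas \ref{lemSmall}, \ref{lemLarge} and \ref{lemLower} show that every origin-symmetric convex body satisfies
\begin{equation}\label{nec}
\gamma_\Omega(\xi)<\beta_k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm4}]
The function $f(t)=I_q(\Omega\cap(tD+\xi^\perp))$ is continuous. Fix $t_0>0$, and let $L=\Omega\cap(t_0D+\xi^\perp)$. Since $L|\xi\subset t_0D$, we have $f(tt_0)\ge I_q(L_t)$ for $0<t\le1$, with equality at $t=1$. By Lemmas \ref{lemSmall} and \ref{lemLarge}, $\Dini[f(tt_0)]<\beta_kf(t_0)$. Thus the upper left Dini derivative of $t^{-\beta_k}f(t)$ is negative at every point, and the theorem follows.
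\end{proof}

\section{Chord integrals under linear maps}\label{sec4}

For a symmetric matrix $H$ with eigenvalues $t_1\le\dots\le t_n$, and for $w=(w_1,\dots,w_{n-1})$, put
\[
\osc H=t_n-t_1,\qquad\ell_w(H)=Nt_n-\sum_{k=1}^{n-1}w_k(t_{k+1}-t_k).
\]
For $A\in\GL$ we have
\[
I_q\bigl(A\Omega,Au/|Au|\bigr)=|\det A|\,|Au|^{q-1}I_q(\Omega,u),
\]
and the map $u\mapsto Au/|Au|$ has Jacobian $|\det A|\,|Au|^{-n}$. Hence \eqref{dir} gives
\begin{equation}\label{lin1}
I_q(A\Omega)=\frac{|\det A|^2}{n\omega_n}\int_{\sn}|Au|^{q-n-1}I_q(\Omega,u)\dd u .
\end{equation}

When $0<q<1$ we also need a second formula. By \eqref{riesz} and Plancherel's theorem (see \cite[Proposition 3.4]{DPV12}), $I_q(\Omega)$ is a constant multiple of $\int_{\R^n}|\zeta|^{1-q}|\widehat{\chi_\Omega}(\zeta)|^2\dd\zeta$. Changing variables and passing to polar coordinates, we find
\begin{equation}\label{lin2}
I_q(A\Omega)=|\det A|\int_{\sn}|A^{-\top}u|^{1-q}\dd\sigma_\Omega(u).
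\end{equation}
Here $\sigma_\Omega$ is a finite, absolutely continuous measure, which is uniform when $\Omega$ is a ball.

\begin{lemma}\label{lemLin}
Let $\Omega$ be a convex body.
\begin{itemize}
\item[$(i)$] For symmetric $H$, the function $\tau\mapsto\log I_q(e^{\tau H}\Omega)$ is convex. It is strictly convex unless $H$ is a multiple of the identity.
\item[$(ii)$] For symmetric $H$,
\[
\log I_q(e^H\Omega)=\ell_\alpha(H)+O(1),\qquad\log I_q(e^{-H}\Omega)=-\ell_\beta(H)+O(1),
\]
where $O(1)$ is controlled by $n$, $q$, and the inradius and circumradius of $\Omega$.
\item[$(iii)$] There is a symmetric matrix $\Pi_\Omega\ge\min\{q,2\}I$ such that, for every matrix $H$,
\[
\frac{\dd}{\dd\tau}\Big|_{\tau=0}\log I_q\bigl((I+\tau H)\Omega\bigr)=\tr(H\Pi_\Omega).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use \eqref{lin1} for $q>n+1$ and \eqref{lin2} for $0<q<1$. In each case the exponent in the integral is positive.

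The function $\tau\mapsto\log|e^{\tau H}u|$ is convex, and it is strictly convex unless $u$ is an eigenvector of $H$. So $(i)$ follows from H\"older's inequality.

By monotonicity and homogeneity, it suffices to prove $(ii)$ for $B_1$. The quantity $I_q(AB_1)$ is comparable to $|\det A|^2\|A\|^{q-n-1}$ for $q>n+1$, and to $|\det A|\,\|A^{-1}\|^{1-q}$ for $0<q<1$. Now $(ii)$ follows from \eqref{ab} and the identities
\[
\tr H=nt_n-\sum_kk(t_{k+1}-t_k),\qquad t_1=t_n-\sum_k(t_{k+1}-t_k).
\]

Differentiation under the integral gives $(iii)$, with $\Pi_\Omega=2I+(q-n-1)\Gamma$ for $q>n+1$ and $\Pi_\Omega=I-(1-q)\Gamma$ for $0<q<1$. Here $\Gamma$ is the mean of $uu^\top$ under a probability measure on $\sn$, so $0\le\Gamma\le I$.
\end{proof}

The next lemma turns a concentration bound into a growth estimate.

\begin{lemma}\label{lemEnt}
Let $\gamma$ be a measure of mass $N$ on $\sn$ such that $\gamma(\xi)<w_{\dim\xi}$ for every nonzero proper subspace $\xi$. Then there are $c_0,C>0$ such that, for all symmetric $H$,
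\[
\int_{\sn}\log|e^Hx|\dd\gamma(x)\ge\ell_w(H)+c_0\osc H-C .
\]
\end{lemma}

\begin{proof}
Let $f(H)=\int\log|e^Hx|\dd\gamma-\ell_w(H)$. This function is continuous, it is convex along rays from $0$, and $f(0)=0$. It is unchanged when a multiple of $I$ is added to $H$. So we may consider only $\tau H$, where $\tau\ge0$ and $H$ lies in the compact set $\mathcal S=\{t_1=0,\ t_n=1\}$.

Let $\xi_k$ be spanned by the first $k$ vectors of an orthonormal eigenbasis of $H$, and put $\xi_0=\{o\}$. Then $\tau^{-1}\log|e^{\tau H}x|\to t_k$ for $x\in\xi_k\setminus\xi_{k-1}$. By bounded convergence,
\[
\lim_{\tau\to\infty}\frac{f(\tau H)}{\tau}=\sum_{k=1}^{n-1}\bigl(w_k-\gamma(\xi_k)\bigr)(t_{k+1}-t_k)>0 .
\]
The relatively open sets $\{H\in\mathcal S:f(\tau H)>1\}$ therefore cover $\mathcal S$, and by convexity they increase with $\tau$. So one of them, say the one with $\tau=\tau_0$, is all of $\mathcal S$. By convexity again, $f(\tau H)\ge\tau/\tau_0$ for $\tau\ge\tau_0$. For $\tau\le\tau_0$ the function is bounded.
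\end{proof}

\section{Solutions to the chord log-Minkowski problem}\label{sec5}

Let $\gamma=N\mu/|\mu|$. We speak of Case $(i)$ and Case $(ii)$ according to the two parts of Theorem \ref{thm2}.

\subsection{A penalty function}

In this subsection we assume \eqref{condB}. Then $\gamma$ is not concentrated on a great subsphere, so $Q=\int xx^\top\dd\gamma$ is positive definite. The hypothesis and the conclusion of Case $(i)$ are both invariant under linear images, so we may replace $\gamma$ by $Q^{-1/2}\gamma$. Let $\lambda$ be the corresponding linear image of the original measure weighted by $|Q^{-1/2}x|^2$. After this replacement,
\[
\int_{\sn}xx^\top\dd\lambda=I,\qquad C^{-1}\gamma\le\lambda\le C\gamma .
\]

For $A\in\GL$, define
\[
\kappa(A)=\log|\det A|+\int_{\sn}\log|A^{-\top}x|\dd\lambda(x).
\]
Functions of this kind are familiar from the theory of isotropic measures; compare \cite{BLYZ15}. We have $\kappa(cOA)=\kappa(A)$ for $c>0$ and orthogonal $O$. For symmetric $H$,
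\begin{equation}\label{kappa}
\kappa(e^{-H})=\int_{\sn}\bigl(\log|e^Hx|-\langle x,Hx\rangle\bigr)\dd\lambda,\qquad0\le\kappa(e^{-H})\le n\osc H .
\end{equation}
Indeed, the integrand is nonnegative by Jensen's inequality, and it vanishes exactly when $x$ is an eigenvector of $H$.

Let $\mathcal Z$ be the linear space of symmetric matrices for which every point in the support of $\gamma$ is an eigenvector. Its elements commute, because this support spans $\R^n$. For $Z\in\mathcal Z$ and $x$ in the support, $e^{-Z}x=e^{-\langle x,Zx\rangle}x$. Hence $\kappa(Ae^Z)=\kappa(A)$. Moreover, $\kappa(e^{-H})=0$ only if $H\in\mathcal Z$.

\begin{lemma}\label{lemKappa}
For each $C_0>0$ there is a compact set $\mathcal C\subset\GL$ with the following property. If $\kappa(A)\le C_0$, then $Ae^Z\in\mathcal C$ for some $Z\in\mathcal Z$.
\end{lemma}

\begin{proof}
Choose $Z\in\mathcal Z$ to minimize the sum of the squared Hilbert-Schmidt norms of $Ae^Z$ and its inverse. Write $Ae^Z=Oe^{-H}$ with $O$ orthogonal and $H$ symmetric. Then $\kappa(e^{-H})\le C_0$, and minimality gives
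\[
\tr(W\sinh2H)=0\qquad\text{for all }W\in\mathcal Z .
\]

We claim that such matrices $H$ are bounded. Otherwise there is a sequence of them of the form $\tau_jW_j$, with $\tau_j\to\infty$, $\|W_j\|=1$ in the operator norm, and $W_j\to W$. By \eqref{kappa}, $\tau\mapsto\kappa(e^{-\tau W_j})$ is convex and vanishes at $0$. So $\kappa(e^{-W_j})\le C_0/\tau_j$ for large $j$, and therefore $W\in\mathcal Z$.

The matrices $S_j=\sinh(2\tau_jW_j)/\sinh(2\tau_j)$ have norm $1$. They satisfy $\tr(WS_j)=0$ and $\tr(W_jS_j)\ge1$. This contradicts $W_j\to W$.
\end{proof}

\subsection{A max-min problem}

In Case $(i)$, let $c_0$ be given by Lemma \ref{lemEnt} with $w=\beta$. Fix $0<\delta<c_0/n$ such that $\delta\lambda\le\gamma$, and put
\[
\Lambda(A)=\int_{\sn}\log|A^{-\top}x|\dd\gamma-\delta\kappa(A),\qquad A\in\GL .
\]
In Case $(ii)$, we allow only $A=I$ and put $\Lambda(I)=0$.

For $o\in\operatorname{int}\Omega$, let $\mathcal P(\Omega)=|\Omega|\,|\Omega^\circ|$, where $\Omega^\circ$ is the polar body. For $0<\eps\le1$, define
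\[
\mathcal J_\eps(\Omega,A)=\log I_q(A\Omega)+\Lambda(A)-\int_{\sn}\log h_\Omega\dd\gamma+\eps\,\mathcal P(\Omega).
\]
For an arbitrary convex body $\Omega$, put
\[
m_\eps(\Omega)=\inf_{z\in\operatorname{int}\Omega,\ A}\mathcal J_\eps(\Omega-z,A).
\]
The functional $\mathcal J_\eps$ is unchanged by dilations of $\Omega$. In Case $(i)$ it is also unchanged when $A$ is replaced by $cOA$. So the infimum may be taken over positive definite $A$ with $\det A=1$, which we call \emph{normalized}.

\begin{lemma}\label{lemMin}
The infimum is attained at a unique pair $(z,A)$ with $A$ normalized. This pair and $m_\eps(\Omega)$ depend continuously on $\Omega$, and $A$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
The variables $z$ and $A$ separate. The terms containing $z$ are
\[
-\int_{\sn}\log\bigl(h_\Omega-\langle z,x\rangle\bigr)\dd\gamma+\frac{\eps|\Omega|}{n}\int_{\sn}\bigl(h_\Omega-\langle z,x\rangle\bigr)^{-n}\dd x .
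\]
This is strictly convex in $z$. It tends to $+\infty$ as $z$ approaches the boundary, locally uniformly in $\Omega$. So the minimizing $z$ exists, is unique, and is continuous in $\Omega$.

It remains to treat $A$ in Case $(i)$. By Lemma \ref{lemLin}$(ii)$, Lemma \ref{lemEnt} and \eqref{kappa},
\[
\log I_q(e^{-H}\Omega)+\Lambda(e^{-H})\ge(c_0-n\delta)\osc H-C,
\]
where $C$ is locally uniform in $\Omega$. So normalized minimizers exist and are locally bounded.

Let $A_0$ and $A_1$ be two of them, and write $A_1=Oe^HA_0$ with $O$ orthogonal and $H$ symmetric. The function
\[
\Lambda(e^{\tau H}A_0)=\int_{\sn}\log|e^{-\tau H}A_0^{-\top}x|\dd(\gamma-\delta\lambda)-\delta\tau\tr H
\]
is convex in $\tau$, since $\gamma-\delta\lambda\ge0$. Adding $\log I_q(e^{\tau H}A_0\Omega)$ gives a function that is minimal at both $\tau=0$ and $\tau=1$. By Lemma \ref{lemLin}$(i)$, $H$ is a multiple of $I$. Hence $A_1=A_0$. Continuity follows from uniqueness and local boundedness.
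\end{proof}

Let $\mathcal K$ be the class of all convex bodies, or the class of origin-symmetric ones if $\mu$ is even. In the latter case the minimizing $z$ is $o$, by uniqueness.

\begin{lemma}\label{lemMax}
There are $0<r<R$ such that, for every $0<\eps\le1$, the functional $m_\eps$ attains its maximum over $\mathcal K$ at a body $\Omega_\eps$ with $B_r\subset\Omega_\eps\subset B_R$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $\eps$. We have $m_\eps(B_1)\ge-C$, so it suffices to consider $\Omega\in\mathcal K$ with $m_\eps(\Omega)\ge-C$. After a translation, John's theorem gives $A$ with $B_1\subset A\Omega\subset B_n$. Then $\mathcal P(\Omega)\le n^n\omega_n^2$, and
\[
h_\Omega(x)=h_{A\Omega}(A^{-\top}x)\ge|A^{-\top}x| .
\]

In Case $(i)$, it follows that
\[
-C\le\mathcal J_\eps(\Omega,A)\le\log I_q(B_n)+n^n\omega_n^2-\delta\kappa(A).
\]
By Lemma \ref{lemKappa}, $Ae^Z$ lies in a fixed compact subset of $\GL$ for some $Z\in\mathcal Z$. Hence $B_r\subset e^{-Z}\Omega\subset B_R$. On the support of $\gamma$, the matrix $e^{-Z}$ acts by the scalar $e^{-\langle x,Zx\rangle}$. So for all $z$ and $A'$,
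\[
\mathcal J_\eps\bigl(e^{-Z}(\Omega-z),A'e^Z\bigr)=\mathcal J_\eps(\Omega-z,A'),
\]
and therefore $m_\eps(e^{-Z}\Omega)=m_\eps(\Omega)$.

In Case $(ii)$, we may take $A=e^{-H}$ with $H$ symmetric. Lemma \ref{lemLin}$(ii)$ and Lemma \ref{lemEnt} with $w=\alpha$ give
\[
-C\le\mathcal J_\eps(\Omega,I)\le\log I_q(e^HB_n)-\int_{\sn}\log|e^Hx|\dd\gamma+n^n\omega_n^2\le C'-c_0\osc H .
\]
So a dilate of $\Omega$ lies between $B_r$ and $B_R$.

In both cases the conclusion follows from Blaschke's selection theorem and Lemma \ref{lemMin}.
\end{proof}

Let $(z_\eps,A_\eps)$ be the minimizing pair for $\Omega_\eps$, and put $L_\eps=\Omega_\eps-z_\eps$.

\begin{lemma}\label{lemEL}
For every $\phi\in C(\sn)$ with $|\phi|\le1$,
\begin{equation}\label{EL}
\Bigl|\int_{\sn}\phi\dd\bigl(A_\eps^\top\gamma_{A_\eps L_\eps}\bigr)-\int_{\sn}\phi\dd\gamma\Bigr|\le2n\eps\,\mathcal P(L_\eps).
\end{equation}
Moreover, $\eps\,\mathcal P(L_\eps)\to0$ as $\eps\to0$.
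\end{lemma}

\begin{proof}
Fix $\eps$, and write $L=L_\eps$ and $A=A_\eps$. If $\mu$ is even, then both measures in \eqref{EL} are even, and we may assume that $\phi$ is even. For $t>0$, let $K_t=[h_Le^{t\phi}]\in\mathcal K$. Then
\[
e^{-t}L\subset K_t\subset e^tL,\qquad h_{K_t}\le h_Le^{t\phi}.
\]
Let $(z(t),A(t))$ be the minimizing pair for $K_t$. By Lemma \ref{lemMin}, it tends to $(o,A)$ as $t\to0$. Since $L$ maximizes $m_\eps$,
\begin{equation}\label{comp}
\mathcal J_\eps\bigl(K_t-z(t),A(t)\bigr)=m_\eps(K_t)\le m_\eps(L)\le\mathcal J_\eps\bigl(L-z(t),A(t)\bigr).
\end{equation}

The function $\log(h_{K_t-z(t)}/h_{L-z(t)})$ lies between $-t-o(t)$ and $t\phi+o(t)$, uniformly on $\sn$. In particular,
\[
\bigl|\mathcal P(K_t-z(t))-\mathcal P(L-z(t))\bigr|\le2nt\,\mathcal P(L)+o(t).
\]
The terms $\Lambda(A(t))$ cancel in \eqref{comp}, and we obtain
\begin{equation}\label{comp2}
\log\frac{I_q(A(t)K_t)}{I_q(A(t)L)}\le t\int_{\sn}\phi\dd\gamma+2nt\eps\,\mathcal P(L)+o(t).
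\end{equation}

Next, $I_q(K_t,u)-I_q(L,u)=O(t)$ uniformly in $u$. By \eqref{lin1}, replacing $A(t)$ by $A$ changes the left side of \eqref{comp2} by $o(t)$. The body $AK_t$ is the Wulff shape of $h_{AL}e^{t\tilde\phi}$, where $\tilde\phi(y)=\phi(A^\top y/|A^\top y|)$. So by \eqref{var}, the left side of \eqref{comp2} equals
\[
t\int_{\sn}\phi\dd(A^\top\gamma_{AL})+o(t).
\]
Dividing by $t$, letting $t\to0$, and repeating the argument for $-\phi$, we get \eqref{EL}.

Finally, let $0<s<1$. The body $\Omega_\eps-(1-s)z_\eps=(1-s)L_\eps+s\Omega_\eps$ contains both $(1-s)L_\eps$ and $B_{sr}$. Comparing the point $(1-s)z_\eps$ with the minimizer $z_\eps$ gives
\[
\eps\,\mathcal P(L_\eps)\le-N\log(1-s)+\eps\,\omega_n^2\Bigl(\frac R{sr}\Bigr)^n .
\]
Let $\eps\to0$ and then $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Along a sequence $\eps\to0$, the bodies $\Omega_\eps$ converge to a convex body and the points $z_\eps$ converge. So $L_\eps\to L$, where $L\in\mathcal K$ contains the origin. By Lemma \ref{lemMin}, $A_\eps$ converges to some $A\in\GL$, and $A=I$ in Case $(ii)$. Lemma \ref{lemEL} and weak continuity give $A^\top\gamma_{AL}=\gamma$, that is, $\gamma_{AL}=A^{-\top}\gamma$. A suitable dilate of $AL$ is the required body.
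\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
That $(i)$ implies $(ii)$ is contained in Theorem \ref{thm2}. The converse follows from \eqref{nec}, since $\mu(\xi)=(T\mu)(T\xi)$.
\end{proof}

\section{Non-existence above the first threshold}\label{sec6}

We begin with two estimates that hold however elongated the body is.

\begin{lemma}\label{lemPoh}
Let $\Omega$ be an origin-symmetric convex body.
\begin{itemize}
\item[$(i)$] For every matrix $H$,
\[
\tr(H\Pi_\Omega)\le\int_{\sn}\frac{h_\Omega(H^\top x)}{h_\Omega(x)}\dd\gamma_\Omega(x).
\]
\item[$(ii)$] If $\Omega=T^\top L$ with $B_1\subset L\subset B_n$, then for every $v\in\sn$,
\[
\int_{\sn}|\langle v,y\rangle|\dd(T\gamma_\Omega)(y)\ge c(n,q)>0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $\tau>0$, sublinearity of $h_\Omega$ gives $(I+\tau H)\Omega\subset[h_\Omega+\tau h_\Omega\circ H^\top]$. So $(i)$ follows from \eqref{var} and Lemma \ref{lemLin}$(iii)$.

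For $(ii)$, let $\widetilde\Pi=T^{-\top}\Pi_\Omega T^\top$. Apply $(i)$ to $H=T^\top vw^\top T^{-\top}$, where $w\in\sn$. We have
\[
\tr(H\Pi_\Omega)=\langle w,\widetilde\Pi v\rangle,\qquad h_\Omega(H^\top x)\le n|\langle v,Tx\rangle|,\qquad h_\Omega(x)\ge|Tx| .
\]
Taking the maximum over $w$ gives
\[
|\widetilde\Pi v|\le n\int_{\sn}|\langle v,y\rangle|\dd(T\gamma_\Omega)(y).
\]
In particular, $\|\widetilde\Pi\|\le nN$. Since $\det\widetilde\Pi=\det\Pi_\Omega\ge\min\{q,2\}^n$, the least singular value of $\widetilde\Pi$ is bounded below in terms of $n$ and $q$.
\end{proof}

The measure in Theorem \ref{thm3} is obtained by spreading $\nu$ over many scales of distance from $\xi$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\mathbf u,\mathbf v,\mathbf w$ be independent and uniformly distributed on $\xi\cap\sn$, $\xi^\perp\cap\sn$ and $[1,2]$, respectively. Let $\nu_j$ be the law of the direction of $\mathbf u+e^{-j\mathbf w}\mathbf v$. It is even and absolutely continuous. Put $\gamma_j=\theta\sigma+(N-\theta)\nu_j$. We show that $\nu=\nu_j$ has the required property for large $j$.

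Suppose, to the contrary, that along a sequence $j\to\infty$ there are origin-symmetric bodies $\Omega_j$ with $\gamma_{\Omega_j}=\gamma_j$. Write $\Omega_j=T_j^\top L_j$ with $B_1\subset L_j\subset B_n$. Let $P$ be the orthogonal projection onto $\xi^\perp$. Let $r_j$ and $s_j$ be the norms of the restrictions of $T_j$ to $\xi$ and to $\xi^\perp$, and put $\tau_j=\log(s_j/r_j)$. Then
\[
T_j=r_jM_je^{\tau_jP},
\]
where the restrictions of $M_j$ to $\xi$ and to $\xi^\perp$ have norm $1$. Passing to a subsequence, we may assume that $M_j\to M$, that $\tau_j$ has a limit in $[-\infty,+\infty]$, and that $T_j\gamma_j$ converges weakly to a measure $\tilde\gamma$.

\emph{Step 1. The matrix $M$ is invertible and $\tau_j\to+\infty$.} We have
\[
T_j(\mathbf u+e^{-j\mathbf w}\mathbf v)=r_j(M_j\mathbf u+\varrho_jM_j\mathbf v),\qquad\varrho_j=e^{\tau_j-j\mathbf w}.
\]
The variable $\log\varrho_j$ is uniform on an interval of length $j$, so $|\log\varrho_j|\to\infty$ in probability. Almost surely $M\mathbf u\ne o$ and $M\mathbf v\ne o$. Therefore $\tilde\gamma$ is concentrated on $M\xi\cup M\xi^\perp$. If $\tau_j$ is bounded above, it is concentrated on $M\xi$ alone. By Lemma \ref{lemPoh}$(ii)$, $\tilde\gamma$ is not concentrated on a proper subspace. This proves both assertions.

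\emph{Step 2. An upper bound for $\tr(P\Pi_{\Omega_j})$.} Apply Lemma \ref{lemPoh}$(i)$ with $H=P$. The integrand vanishes on $\xi$. At the direction of $\mathbf u+e^{-j\mathbf w}\mathbf v$, it equals
\[
\frac{h_{L_j}(\varrho_jM_j\mathbf v)}{h_{L_j}(M_j\mathbf u+\varrho_jM_j\mathbf v)} .
\]
Since $M$ is invertible, this quotient is uniformly bounded for large $j$. It tends uniformly to $0$ as $\varrho_j\to0$, and to $1$ as $\varrho_j\to\infty$. As $|\log\varrho_j|\to\infty$ in probability, we get
\[
\limsup_{j\to\infty}\tr(P\Pi_{\Omega_j})\le N-\theta .
\]

\emph{Step 3. A lower bound.} For large $j$, the bodies $M_j^\top L_j$ lie between two fixed balls, and $\Omega_j=r_je^{\tau_jP}M_j^\top L_j$. Let $f_j(\tau)=\log I_q(e^{\tau P}M_j^\top L_j)$. By Lemma \ref{lemLin}, $f_j$ is convex, and $f_j(\tau)=(N-\alpha_k)\tau+O(1)$ for $\tau\ge0$, uniformly in $j$. Hence
\[
\tr(P\Pi_{\Omega_j})=f_j'(\tau_j)\ge\frac{f_j(\tau_j)-f_j(0)}{\tau_j}\longrightarrow N-\alpha_k .
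\]

Steps 2 and 3 give $\theta\le\alpha_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Let $\mu$ be the measure of Theorem \ref{thm3}. It gives mass $\theta$ to each proper subspace containing $\xi$, and no mass to any other proper subspace. So it satisfies \eqref{condB}. By Theorem \ref{thm1}, some $T\mu$ is the cone-chord measure of an origin-symmetric body. Composing $T$ with a rotation, we may assume that $T\xi=\xi$. Then $\mu$ and $T\mu$ give the same mass to every subspace.
\end{proof}

\end{document}
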